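\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\reduces}{\rightsquigarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Odd spheres and complete intersections in rational homotopy theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 2009 preprint of Greenlees, Hess and Shamir asserts that three complete
intersection conditions on a simply connected rational space (sci, eci and
gci) are equivalent. In that generality the assertion is false: there is an
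elliptic space which is not sci. We give short proofs of the sharp corrected
statement. The eci and gci conditions are always equivalent; a space
satisfying them is sci exactly when its Postnikov sections have Noetherian
cohomology; and for pure spaces all three are equivalent to the zci condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background.}
A complete local ring may be recognised as a complete intersection by its
presentation, by periodicity in its resolutions, or by the polynomial growth
of its Ext algebra \cite{Gulliksen}. Greenlees, Hess and Shamir \cite{GHS}
carried these ideas over to the cochains on a simply connected rational space.
They obtained a structural condition (sci), two periodicity conditions (eci
and zci) and a growth condition (gci). Their main theorem
\cite[Theorem 7.5]{GHS} states that sci, eci and gci are equivalent, and that
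for pure spaces they are also equivalent to zci.

{\em As stated, this theorem is false}, so it cannot be proved at full
strength: Example \ref{eg:main} is gci and eci but not sci. We prove all the
other implications in the theorem with no additional hypothesis, and we
determine exactly when the two false ones hold.

We claim no priority for noticing that a hypothesis is needed. Benson,
Greenlees and Shamir \cite[Section 1]{BGS} report the three-way equivalence
only for `strongly Noetherian' spaces. We have not been able to consult the
journal version \cite{GHSjournal}; numbered references are to the preprint, and
Definition \ref{defn:strong} gives that term the meaning we recall it having.

The equivalence of eci and gci for normalizable spaces in characteristic $p$ is
proved in \cite{BGS}. That paper exploits the large centre of mod $p$ loop space
homology, which is not available rationally. We know of no earlier rational
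proof without the strong Noetherian hypothesis. For homologically graded local
DGAs, a structure theorem under a growth condition has recently been given by
Brown and Lyle \cite{BL}.

\subsection{Contents.}
The result is Theorem \ref{thm:main}. There are three simplifications.

First, we pass from gci to eci directly, with no structure theorem in between.
A Postnikov section of a wedge of odd spheres provides a map $Y\lra X$ for which
both $Y$ and the fibre have only odd homotopy, and the required bimodules can
be read off from this map. Adjoining odd generators to a model is an idea from
the treatment of the nci condition in \cite[Section 14]{GHS}; the wedge of
spheres replaces the inductions used there.

Second, the passage from gci to sci needs only one Serre spectral sequence and
one derivation. These replace the Morita theory, cellularization, local
cohomology and change of base of \cite[Sections 4 and 12]{GHS}. The spectral
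sequence argument is the one behind the Mapping Theorem of F\'elix and
Halperin \cite{FH}, and we include it in full.

Third, for pure spaces, one isomorphism of tensor products replaces the lifting
constructions of \cite[Section 11]{GHS}.

No result of \cite{GHS} is assumed. Where a routine step follows that paper, we
say so and give the proof.

\subsection{The layout of the paper.}
Sections \ref{sec:conventions} and \ref{sec:Qhtpy} contain preliminaries, and
Section \ref{sec:ci} has the definitions and the main theorem. Section
\ref{sec:sci} describes sci spaces by their Hurewicz maps. Sections
\ref{sec:growth} and \ref{sec:eci} prove that eci and gci are equivalent,
Section \ref{sec:pure} treats pure spaces, and Section \ref{sec:gciissci}
treats strongly Noetherian ones. The counterexample is in Section
\ref{sec:example}; it can be read immediately after Section \ref{sec:sci}.

\section{Conventions.}
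\label{sec:conventions}

\subsection{Spaces and algebras.}
Coefficients are rational. Spaces are rational, of finite type and simply
connected, except that fibres, loop spaces and fibre products need not be
simply connected. We write $P_nX$ for the $n$th Postnikov section. A space is
{\em regular} if it is a finite product of even Eilenberg-MacLane spaces.

Algebras are commutative cochain algebras (CDGAs), and $\Lambda Z$ is the free
graded commutative algebra on $Z$. In a {\em relative Sullivan algebra}
$A\lra A\tensor\Lambda Z$, the space $Z$ lies in degrees $\geq 1$ and has an
ordered basis in which each differential involves only $A$ and earlier basis
elements. A space is {\em pure} if it has a Sullivan model $\Lambda V$, with $V$
of finite type in degrees $\geq 2$, such that $dV^{ev}=0$ and
$dV^{od}\subseteq\Lambda V^{ev}$.

\subsection{Modules.}
We write $\Der(A)$ for the derived category of DG $A$-modules, with suspensions
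$(\Sigma_nM)^i=M^{i-n}$. A module is {\em small} if it lies in the thick
subcategory generated by $A$.

We write $M\reduces N$ if there are finitely many triangles
$$M_{i-1}\lra \Sigma_{n_i}M_{i-1}\lra M_i \qquad (1\leq i\leq c,\ n_i\neq 0)$$
with $M_0=M$ and $M_c$ a suspension of $N$. This relation is transitive, and
exact functors preserve it. In particular, restriction of scalars does.

\section{Rational homotopy theory.}
\label{sec:Qhtpy}

\subsection{Standard facts.}
We use the following textbook material \cite{FHT}.
\begin{itemize}
\item[(R1)] If $\Lambda V$ is the minimal model of $X$, then $V$ is dual to
$\pi_*(X)$, and the dual of the Hurewicz map takes a cocycle to its linear part.

\item[(R2)] Let $A\lra B$ model a map of simply connected spaces with homotopy
fibre $F$, where $A$ is a Sullivan algebra. It factors as a relative Sullivan
algebra followed by a quasi-isomorphism,
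$A\lra A\tensor\Lambda Z\stackrel{\simeq}{\lra}B$, with
$\dim Z^n=\dim\pi_n(F)$ for $n\geq1$. (This is the minimal relative model. The
dimensions come from comparing the exact homotopy sequence with the long exact
sequence of indecomposables.)

\item[(R3)] Homotopy pullbacks over a simply connected base are modelled by
derived tensor products, and diagonal maps by multiplication. In particular, if
$R$ models $X$ then $\Q\ltensor_R\Q$ has cohomology $H^*(\Omega X)$.

\item[(R4)] Loop spaces, and spaces with only even homotopy, are products of
Eilenberg-MacLane spaces. Thus $H^*(\Omega X)$ is free on the dual of
$\pi_*(\Omega X)$.

\item[(R5)] The homotopy of a finite wedge of simply connected odd spheres is of
finite type and lies in odd degrees \cite{Hilton}.
\end{itemize}

\subsection{Noether normalization.}
This subsection is standard; compare \cite[3.2 and 5.5]{GHS}.

\begin{lemma}
\label{lem:small}
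Let $Q$ be a polynomial ring on finitely many generators of positive even
degree. A $Q$-module $M$ with finitely generated cohomology is small.
\end{lemma}

\begin{proof}
Use induction on the projective dimension of $H^*(M)$, which is finite. Choose a
map $L\lra M$ from a finite sum of suspensions of $Q$ which is onto in
cohomology. If $H^*(M)$ is free we may take it to be an equivalence. Otherwise
the cohomology of its fibre has smaller projective dimension.
\end{proof}

Suppose $H^*(X)$ is Noetherian, and hence a finitely generated algebra. The
{\em squares} of its even generators define a map to a regular space $K$, giving
a fibration
\begin{equation}
\label{eq:noether}
F\lra X\lra K .
\end{equation}
Since $H^*(X)$ is finite over $H^*(K)$, the module $C^*(X)$ is small over
$C^*(K)$, and so $H^*(F)$ is finite dimensional by (R3). Because we took
squares, $K$ is $3$-connected and $F$ is simply connected.

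\subsection{Maps from even Eilenberg-MacLane spaces.}
The next lemma is the only substantial use we make of the Noetherian condition.
Its proof adapts that of the Mapping Theorem \cite{FH}.

\begin{lemma}
\label{lem:detect}
Suppose $H^*(X)$ is Noetherian. If $f:K(\Q,2n)\lra X$ is non-zero on
$\pi_{2n}$, then it is non-zero in reduced cohomology.
\end{lemma}

\begin{proof}
Write $E=K(\Q,2n)$, so $H^*(E)=\Q[x]$. If $f$ is zero in reduced cohomology, its
composite with $X\lra K$ in (\ref{eq:noether}) is null. It then lifts to a map
$E\lra F$, which is injective in homotopy. Let $\Phi$ be the homotopy fibre of
this lift.

The connecting map $\Omega F\lra\Phi$ is onto in homotopy, so by (R4) it
restricts to a weak equivalence on a factor of $\Omega F$. As
$\Omega F\lra\Phi\lra E$ is null, $x$ restricts to zero on $\Phi$. Hence $x$ has
positive filtration in the Serre spectral sequence of $\Phi\lra E\lra F$. The
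filtration is multiplicative, and it vanishes beyond the top degree of $H^*(F)$.
This makes $x$ nilpotent, a contradiction.
\end{proof}

\begin{cor}
\label{cor:finite}
If $H^*(X)$ is Noetherian, then $H_*(\Omega X)$ has polynomial growth if and
only if $\pi_*(X)$ is finite dimensional.
\end{cor}

\begin{proof}
By (R4), finite dimensional homotopy gives polynomial growth. Conversely, each
basis element of $\pi_{od}(X)$ contributes a polynomial generator to
$H^*(\Omega X)$, so polynomial growth makes $\pi_{od}(X)$ finite dimensional.
Choose $N$ above the degrees of $\pi_{od}(X)$ and of the generators of $H^*(X)$.
The $N$-connected cover of $X$ is a product of even Eilenberg-MacLane spaces. If
it were non-trivial, we would have a map $K(\Q,2n)\lra X$ with $2n>N$, non-zero
on $\pi_{2n}$. This map kills the generators of $H^*(X)$ for degree reasons,
contradicting Lemma \ref{lem:detect}.
\end{proof}

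\section{Complete intersection spaces.}
\label{sec:ci}

\subsection{The definitions.}
The following conditions are those of \cite[Definition 7.4]{GHS}.

\begin{defn}
(i) $X$ is {\em sci} if there are fibrations $S^{n_i}\lra X_i\lra X_{i-1}$ for
$1\leq i\leq c$, with $X_0$ regular and $X_c=X$.

(ii) $X$ is {\em gci} if $H^*(X)$ is Noetherian and $\dim H_n(\Omega X)$ is
bounded by a polynomial in $n$. By Corollary \ref{cor:finite}, it is equivalent
to ask that $H^*(X)$ be Noetherian and $\pi_*(X)$ finite dimensional.

(iii) $X$ is {\em eci} if $H^*(X)$ is Noetherian and there is a fibration
$X\lra K$, with $K$ regular and $C^*(X)$ small over $C^*(K)$, such that
$C^*(X)\reduces N$ in $\Der(C^*(X\times_KX))$ for some small module $N$.

(iv) $X$ is {\em zci} if $H^*(X)$ is Noetherian and there are elements
$z_1,\ldots,z_c$ of non-zero degree in the graded centre of $\Der(C^*(X))$ such
that the iterated mapping cone $M/z_1/\cdots/z_c$ is small whenever $H^*(M)$ is
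finitely generated over $H^*(X)$.
\end{defn}

In (iv) one may instead test only modules of the form $C^*(Y)$. Our proofs cover
both readings, since we establish the condition for all $M$ and use it only for
$M=\Q$.

\begin{defn}
\label{defn:strong}
$X$ is {\em strongly Noetherian} if $X$ and all its Postnikov sections have
Noetherian cohomology.
\end{defn}

\subsection{The main theorem.}

\begin{thm}
\label{thm:main}
Let $X$ be a simply connected rational space of finite type.
\begin{itemize}
\item[(i)] $X$ is eci if and only if it is gci.
\item[(ii)] $X$ is sci if and only if it is gci and strongly Noetherian. In
particular, sci, eci and gci are equivalent for strongly Noetherian spaces.
\item[(iii)] If $X$ is pure, then sci, eci, gci and zci are all equivalent.
\end{itemize}
Moreover, there is a space with finite dimensional cohomology which is gci and
eci but not sci.
\end{thm}

Part (i) is Theorems \ref{thm:growth} and \ref{thm:eci}, and Part (ii) is
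Corollary \ref{cor:sci} and Theorem \ref{thm:gciissci}. Part (iii) follows from
these together with Theorems \ref{thm:growth} and \ref{thm:pure}. The last
assertion is Example \ref{eg:main}.

\section{Standard form for sci spaces.}
\label{sec:sci}

The sci condition can be read off from the Hurewicz map. The equivalence of (a)
and (c) below is also in \cite[Section 8]{GHS}.

\begin{thm}
\label{thm:sci}
The following are equivalent.
\begin{itemize}
\item[(a)] $X$ is sci.
\item[(b)] $\pi_*(X)$ is finite dimensional, and the Hurewicz map is injective
in even degrees.
\item[(c)] $X$ has a minimal model $\Lambda V$ with $V$ finite dimensional and
$dV^{ev}=0$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Regular spaces satisfy (b), and all the $X_i$ are simply
connected because $X$ is. So consider a fibration $S^n\lra E\lra B$ in which $B$
satisfies (b). Certainly $\pi_*(E)$ is finite dimensional. If
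$\alpha\in\pi_{2k}(E)$ has zero Hurewicz image, it maps to zero in
$\pi_{2k}(B)$, and hence comes from $\pi_{2k}(S^n)$. This group is zero unless
$n=2k$. In that case let $s$ generate $H^n(S^n)$, with transgression $e$. In the
Serre spectral sequence $0=d(s^2)=2es$, so $e=0$. Thus
$\pi_n(S^n)=H_n(S^n)\lra H_n(E)$ is injective, and again $\alpha=0$.

(b)$\Rightarrow$(c). By (R1), each even generator of the minimal model is the
linear part of a cocycle. Use these cocycles as the even generators.

(c)$\Rightarrow$(a). Start from $\Lambda V^{ev}$, which models a regular space,
and adjoin the odd generators in order of degree. Each step models a fibration
with fibre an odd sphere.
\end{proof}

\begin{cor}
\label{cor:sci}
An sci space is gci and strongly Noetherian.
\end{cor}

\begin{proof}
A model as in (c) is a complex of finitely generated modules over the Noetherian
ring $\Lambda V^{ev}$, so its cohomology is Noetherian. The models
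$\Lambda V^{\leq n}$ of the Postnikov sections have the same form.
\end{proof}

\section{Growth conditions.}
\label{sec:growth}

Here we show that periodicity bounds growth. The estimate is that of
\cite[Lemma 9.3]{GHS}.

\begin{thm}
\label{thm:growth}
If $X$ is eci or zci, then it is gci.
\end{thm}

\begin{proof}
Let $R$ model $X$. In both cases $\Q\reduces L$ in $\Der(R)$ for some small $L$.
For zci this is the definition with $M=\Q$. For eci, let the relative Sullivan
algebra $Q\lra R$ model $X\lra K$, and apply the exact functor
$$(\cdot)\ltensor_R\Q:\Der(R\tensor_QR)\lra\Der(R).$$
It takes $R$ to $\Q$. It takes $R\tensor_QR$ to $R\tensor_Q\Q$, which is small by
Lemma \ref{lem:small}, and so it preserves small modules.

Now apply $\Q\ltensor_R(\cdot)$. By (R3) we get $C^*(\Omega X)\reduces L'$ in
$\Der(\Q)$, with $H^*(L')$ finite dimensional. Every complex in this chain has
cohomology bounded below and of finite type, since the first one does. Consider
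one triangle $N\lra\Sigma_nN\lra N'$ of the chain, and put
$a(m)=\dim H^m(N)$ and $b(m)=\dim H^m(N')$. Whatever the sign of $n$, the long
exact sequence gives a constant $s$ with
$$a(m)\leq a(m-|n|)+b(m+s),\qquad\mbox{whence}\qquad
a(m)\leq\sum_{j\geq0}b(m+s-j|n|).$$
The sum has $O(m)$ non-zero terms, so $a$ is polynomially bounded if $b$ is.
Working back along the chain from $L'$, we find that $H^*(\Omega X)$ has
polynomial growth.
\end{proof}

\section{gci spaces are eci spaces.}
\label{sec:eci}

\begin{thm}
\label{thm:eci}
If $X$ is gci, then it is eci.
\end{thm}

The proof combines one algebraic observation with one topological one.

\subsection{Adjoining and removing generators.}
Mapping cones let us adjoin odd generators and remove even ones. The second
construction is familiar from commutative algebra \cite{Gulliksen2}, and appears
in \cite[Proposition 10.5]{GHS}.

\begin{lemma}
\label{lem:moves}
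Let $A\lra B=A\tensor\Lambda Z$ be a relative Sullivan algebra with $Z$ finite
dimensional.
\begin{itemize}
\item[(i)] If $Z$ is odd, then $A\reduces B$ in $\Der(A)$, and $B$ is small over
$A$.
\item[(ii)] If $Z$ is even, then $B\reduces A$ in $\Der(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
By transitivity and restriction of scalars, we may assume there is a single
generator $z$, with $dz\in A$. If $z$ is odd, $B$ is the mapping cone of
multiplication by $dz$ on $A$. If $z$ is even, $\partial/\partial z$ commutes
with $d$, and in characteristic zero we have an exact sequence
\begin{equation}
\label{eq:derivative}
0\lra A\lra B\xrightarrow{\ \partial/\partial z\ }\Sigma_{|z|}B\lra0 .
\end{equation}
In both cases the self-map has non-zero degree.
\end{proof}

\subsection{Wedges of odd spheres.}

\begin{lemma}
\label{lem:odd}
If $\pi_*(X)$ is finite dimensional, there is a map $Y\lra X$ such that $Y$ and
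the homotopy fibre both have finite dimensional homotopy, entirely in odd
degrees.
\end{lemma}

\begin{proof}
Choose a finite wedge $W$ of simply connected odd spheres and a map $W\lra X$
which is onto in odd homotopy. Choose $N$ with $X\simeq P_NX$, and take
$Y=P_NW\lra X$. By (R5), $\pi_*(Y)$ is finite dimensional and odd. Since
$\pi_{2k+1}(Y)\lra\pi_{2k+1}(X)$ is onto and $\pi_{2k}(Y)=0$, the fibre has
$\pi_{2k}=0$. Its homotopy is finite dimensional by the same exact sequence.
\end{proof}

\subsection{The proof.}
Take $X\lra K$ as in (\ref{eq:noether}) and $Y\lra X$ as in Lemma \ref{lem:odd}.
By (R2) we may model these maps by relative Sullivan algebras
$$Q\lra R\lra S=R\tensor\Lambda Z,$$
with $Z$ finite dimensional and odd. Put $R^e=R\tensor_QR$ and
$S^e=S\tensor_QS$. These model $X\times_KX$ and $Y\times_KY$, and multiplication
gives a commutative square
$$\begin{array}{ccc}
R^e&\lra&S^e\\
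\downarrow&&\downarrow\\
R&\lra&S.
\end{array}$$

Let $G$ be the homotopy fibre of $Y\lra K$. Since $\pi_*(Y)$ is odd, $\pi_*(K)$
is even and $K$ is $3$-connected, $\pi_*(G)$ lies in odd degrees $\geq3$. It is
also finite dimensional. Hence $Y\times_KY$ is simply connected, and the fibre
$\Omega G$ of the diagonal $Y\lra Y\times_KY$ has finite dimensional homotopy in
even degrees $\geq2$. By (R2), $S$ is equivalent as an $S^e$-algebra to
$S^e\tensor\Lambda T$, with $T$ finite dimensional and even.

Lemma \ref{lem:moves} now gives $R\reduces S$ in $\Der(R)$ and $S\reduces S^e$
in $\Der(S^e)$. Restricting along the two sides of the square, we obtain
$$R\reduces S\reduces S^e\qquad\mbox{in }\Der(R^e).$$
Finally, $S^e=R^e\tensor\Lambda(Z\oplus Z)$ is small over $R^e$ by Lemma
\ref{lem:moves}(i). This proves Theorem \ref{thm:eci}.\qed

\medskip
The same construction gives a structure theorem valid for every gci space.

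\begin{cor}
A space $X$ with Noetherian cohomology is gci if and only if there is a finite
tower $Y\lra\cdots\lra X$ of odd spherical fibrations (circles being allowed)
with $Y$ sci.
\end{cor}

\begin{proof}
If $X$ is gci, the space $Y$ above is sci by Theorem \ref{thm:sci}, and adjoining
the generators of $Z$ one at a time gives the tower. Conversely, such a tower
makes $\pi_*(X)$ finite dimensional.
\end{proof}

\section{Pure Sullivan algebras.}
\label{sec:pure}

\begin{thm}
\label{thm:pure}
If $X$ is pure and gci, then it is sci and zci.
\end{thm}

\subsection{The model.}
A pure model $\Lambda V$ may be made minimal. Indeed, choose a complement $U$ in
$V^{od}$ to the kernel of the linear part of $d$. A basis of $dU$ extends to a
set of polynomial generators of $\Lambda V^{ev}$, so $\Lambda V$ is a relative
Sullivan algebra over the contractible algebra $\Lambda(U\oplus dU)$. The
quotient by the ideal $(U,dU)$ is therefore a model of $X$, and it is pure and
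minimal.

As $X$ is gci, this model has finitely many generators. It has the form
$$R=Q\tensor\Lambda(y_1,\ldots,y_c),\qquad dy_i\in Q,$$
with $Q$ polynomial on even cocycles and each $y_i$ of odd degree $\geq3$. By
Theorem \ref{thm:sci}, $X$ is sci.

\subsection{The central elements.}
Let $R_i\subseteq R$ be generated by $Q$ and the $y_j$ with $j\neq i$. Purity
ensures that it is a sub-DGA. Write $y_i',y_i''$ for the two copies of $y_i$ in
$R\tensor_{R_i}R$, and put
$$D_i=(R\tensor_{R_i}R)\tensor\Q[t_i],\qquad dt_i=y_i'-y_i''.$$
Then $D_i\cong R\tensor\Lambda(t_i,dt_i)$, so multiplication (with
$t_i\mapsto0$) is a quasi-isomorphism of bimodules $D_i\lra R$. Since $D_i$ is
semifree as a right $R$-module, $D_i\tensor_RM\simeq M$ naturally in $M$.

Tensoring the sequence (\ref{eq:derivative}) for $t_i$ with $M$ gives a triangle
$$R\tensor_{R_i}M\lra M\stackrel{z_i}{\lra}\Sigma_{|t_i|}M .$$
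The map $z_i$ comes from a bimodule map, so it lies in the graded centre of
$\Der(R)$. Its degree is non-zero because $|t_i|=|y_i|-1\geq2$. Up to
suspension, $M/z_i\simeq R\tensor_{R_i}M$.

\subsection{The proof.}
Let $B_i=Q\tensor\Lambda(y_{i+1},\ldots,y_c)$, so that $B_0=R$ and $B_c=Q$.
Comparing generators shows that $R=R_i\tensor_{B_i}B_{i-1}$. Hence
$R\tensor_{B_{i-1}}M\cong R_i\tensor_{B_i}M$ as $R_i$-modules, and
$$R\tensor_{R_i}(R\tensor_{B_{i-1}}M)\cong R\tensor_{B_i}M .$$
All these extensions of algebras are semifree, so the tensor products are
derived. By induction on $i$ we conclude that, up to suspension,
$$M/z_1/\cdots/z_c\simeq R\tensor_QM .$$
If $H^*(M)$ is finitely generated over $H^*(R)$, it is finitely generated over
$Q$. Then $M$ is small over $Q$ by Lemma \ref{lem:small}, and $R\tensor_QM$ is
small over $R$. This proves Theorem \ref{thm:pure}.\qed

\section{Polynomial growth and spherical extension.}
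\label{sec:gciissci}

\begin{thm}
\label{thm:gciissci}
If $X$ is gci and strongly Noetherian, then it is sci.
\end{thm}

By Theorem \ref{thm:sci}, it suffices to apply the following lemma for each $n$.
The statement is essentially \cite[Proposition 12.2]{GHS}, and the use of a
derivative is modelled on \cite[Lemma 12.3]{GHS}.

\begin{lemma}
\label{lem:hurewicz}
If $H^*(P_{2n}X)$ is Noetherian, then the Hurewicz map
$\pi_{2n}(X)\lra H_{2n}(X)$ is injective.
\end{lemma}

\begin{proof}
By naturality we may assume $X=P_{2n}X$, with minimal model $\Lambda V$ and
$V=V^{\leq2n}$. View $0\neq\alpha\in\pi_{2n}(X)$ as a linear form on $V$,
vanishing in degrees below $2n$. Define an algebra map
$\varphi:\Lambda V\lra\Q[x]$, where $|x|=2n$, and a derivation $\theta$ of
$\Lambda V$ by
$$\varphi(v)=\alpha(v)x,\qquad\theta(v)=\alpha(v)\qquad(v\in V).$$
Since $dV$ is decomposable and $V^1=0$, no generator of degree $2n$ occurs in a
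differential. Checking on generators, we find
$$\varphi d=0,\qquad \theta d=d\theta,\qquad
\varphi\theta=\frac{\partial}{\partial x}\,\varphi .$$

Thus $\varphi$ models a map $K(\Q,2n)\lra X$ which is non-zero on $\pi_{2n}$. By
Lemma \ref{lem:detect} there is a cocycle $g$ with $\varphi(g)=x^m$ for some
$m\geq1$. Then $\theta^{m-1}g$ is a cocycle of degree $2n$, and
$\varphi(\theta^{m-1}g)=m!\,x$. So $\alpha$ is non-zero on the linear part of
this cocycle, and by (R1) its Hurewicz image is non-zero.
\end{proof}

\section{An example.}
\label{sec:example}

We finish by showing that the strong Noetherian hypothesis cannot be omitted.
The algebra below is not new: we recall it from the discussion of elliptic
spaces in \cite[Section 32]{FHT}. We verify everything we need about it.

\begin{example}
\label{eg:main}
Let $X$ have minimal model $R=\Lambda(a_2,x_3,u_3,b_4,v_5,w_7)$, where subscripts
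indicate degrees and
$$da=dx=0,\qquad du=a^2,\qquad db=ax,\qquad dv=ab-ux,\qquad dw=b^2-2vx .$$
This is a differential, since $d(ab)=a^2x=d(ux)$ and $d(b^2)=2abx=2d(vx)$.

Put $e=dw$. Since $(b^2-e)^2=0$, the algebra $R$ is a finitely generated module
over the subalgebra generated by the cocycles $a^2$ and $e$. Hence so is
$H^*(R)$. Both cocycles are coboundaries, so $H^*(R)$ is finite dimensional.
Thus $X$ is gci, and by Theorem \ref{thm:eci} it is eci.

On the other hand, $R^4$ has basis $a^2,b$, where $a^2$ is a coboundary and
$db\neq0$. Therefore
$$H_4(X)=0\qquad\mbox{while}\qquad\pi_4(X)=\Q .$$
By Theorem \ref{thm:sci}, $X$ is not sci.
\end{example}

\begin{remark}
The example locates the error in the proof of \cite[Theorem 12.1]{GHS}.
Subsection 12.1 of that paper asserts that the Noetherian condition passes from
$X$ to $X'$ in the fibration $S^{2n-1}\lra X\lra X'$ which removes a top odd
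homotopy class. In our example, two such steps remove $w$ and $v$ and leave
$P_4X$. By Lemma \ref{lem:hurewicz}, the cohomology of $P_4X$ is not Noetherian.
\end{remark}

\end{document}
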